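\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=80pt, bottom=90pt, left=70pt, right=70pt]{geometry}

\def\qqed{\hfill $\blacksquare$}
\newcommand{\QCP}{\textsc{Quartet Compatibility}}
\newcommand{\Res}{\textsc{Restriction}}
\newcommand{\Ass}{\textsc{Assembling}}
\newcommand{\Rea}{\textsc{Realization}}
\newcommand{\Lam}{\textsc{Laminarization}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cl}{Claim}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\title{Optimal reconstruction of phylogenetic trees from multipartite and overlapping quartet systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\QCP\ asks for a phylogenetic tree that agrees with a given collection of four-leaf trees.
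The problem is NP-hard in general.
Hirai and Iwamasa solved it in $O(rn^4)$ time for complete and full multipartite quartet systems, where $n$ taxa are divided into $r$ disjoint groups.

In this paper, we solve both cases in time linear in the input size, which can be as small as $\Theta(n^2)$.
The groups are also allowed to overlap arbitrarily.
If the input is known to be compatible, a tree can be found without reading all of it, and we determine the complexity of this task, up to a constant factor, for every partition of the taxa.
As a by-product, the time for the laminarization problem of Hirai, Iwamasa, Murota, and \v{Z}ivn\'y is reduced from $O(n^4)$ to $O(n^2)$.
\end{abstract}

\section{Introduction}\label{sec:intro}
A {\it phylogenetic tree} on $[n]:=\{1,\dots,n\}$ is a tree whose leaves are the elements of $[n]$, called {\it taxa}, and whose other vertices have degree at least three.
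Evolutionary data often describe only a few taxa at a time, and one wants to merge such descriptions into a single tree.
The smallest informative descriptions concern four distinct taxa $a,b,c,d$ and are called {\it quartets}.
A tree $T$ {\it displays} the quartet $ab||cd$ if its $a$--$b$ path and $c$--$d$ path have no common vertex.
It displays the quartet $ab|cd$ if these paths have no common edge.
A collection $\Q$ of quartets is a {\it quartet system}.
It is {\it compatible} if some phylogenetic tree displays all of its members.
\begin{description}
\item[\underline{\QCP}]
\item[Given:] A quartet system $\Q$ on $[n]$.
\item[Problem:] Output a phylogenetic tree displaying $\Q$, or report that there is none.
\end{description}

Steel~\cite{Steel} proved that this problem is NP-hard.
Polynomial-time algorithms are known for the following classes.
\begin{itemize}
\item A system is {\it full} if, for any four taxa $a,b,c,d$, it contains one of $ab||cd$, $ac||bd$, $ad||bc$, or it contains all of $ab|cd$, $ac|bd$, $ad|bc$.
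Bandelt and Dress~\cite{BD} solved this case, building on Colonius and Schulze~\cite{CS}.
For the query complexity of full systems of binary trees, see~\cite{Lin} and the references there.
\item Bryant and Steel~\cite{BS} solved the case where one taxon occurs in every quartet, by means of the algorithm of Aho, Sagiv, Szymanski, and Ullman~\cite{ASSU}.
\item Let $\A=\{A_1,\dots,A_r\}$ be a partition of $[n]$ into $r\ge2$ {\it groups}, each of size at least two.
A system is {\it complete $\A$-partite} if it consists of exactly one of
\begin{align}\label{eq:three}
ab||a'b',\qquad ab'||a'b,\qquad aa'|bb'
\end{align}
for each pair $\{a,a'\}\subseteq A_i$ and each pair $\{b,b'\}\subseteq A_j$ with $i<j$.
Adding a full system on each $A_i$ gives a {\it full $\A$-partite} system.
Hirai and Iwamasa~\cite{HI} introduced these two classes and solved them in $O(rn^4)$ time.
For complete bipartite systems ($r=2$) they obtained $O(|\Q|)$ time.
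\end{itemize}
To our knowledge, the bound $O(rn^4)$ has not been improved since.
It can be far larger than the input.
For $r$ groups of equal size, a complete $\A$-partite system has only $\Theta(n^4/r^2)$ quartets.
For groups of size two, the bound is $O(n^5)$ while the input has size $\Theta(n^2)$.

In this paper, we close this gap.
An {\it entry} of a system is one choice in~\eqref{eq:three} or, in a full system, the information on one set of four taxa.
By {\it reconstruction} we mean finding a tree displaying a system that is promised to be compatible, where any entry can be looked up in constant time.
All algorithms are deterministic and run on a unit-cost RAM.
Our first result is:
\begin{thm}\label{thm:main}
Let $\A$ be a partition of $[n]$ as above, and let $m:=n-\max_i|A_i|$.
\begin{description}
\item[{\rm (1)}] \QCP\ for complete or full $\A$-partite systems $\Q$ can be solved in $O(|\Q|)$ time.
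\item[{\rm (2)}] Reconstruction takes $O(n(m+\log n))$ time for complete $\A$-partite systems, and $O(n^2)$ time for full $\A$-partite systems.
\item[{\rm (3)}] For every $\A$, each of these bounds is optimal up to an absolute constant factor, even if only look-ups are counted.
\end{description}
\end{thm}

The groups need not be disjoint.
Let $\A=(A_1,\dots,A_r)$, $r\ge2$, be {\it any} list of subsets of size at least two that covers $[n]$; repetitions are allowed.
A {\it complete $\A$-system} $\Q$ is given as $\binom r2$ {\it blocks} $\Q_{ij}$, $i<j$.
The block $\Q_{ij}$ has one entry from~\eqref{eq:three} for each pair $\{a,a'\}\subseteq A_i$ and each pair $\{b,b'\}\subseteq A_j$ disjoint from it.
Let $|\Q|$ be the total number of entries, and put
\[
n_i:=|A_i|,\qquad N:=n_1+\dots+n_r,\qquad m:=N-\max_i n_i .
\]
\begin{thm}\label{thm:general}
For every list $\A$, \QCP\ for complete $\A$-systems can be solved in $O(|\Q|+r^2)$ time, that is, in time linear in the input.
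Reconstruction takes $O(N(m+\log N))$ time.
\end{thm}
This class contains the complete multipartite systems.
Listing every group twice gives the full multipartite systems, and $A_1=A_2=[n]$ gives the full systems of~\cite{BD}.
Taking the edges of a graph on $[n]$ as groups gives another case: one quartet~\eqref{eq:three} is specified for every two disjoint edges $aa'$ and $bb'$ of an arbitrary graph.

The algorithm of~\cite{HI} first finds a set family that accounts for the quartets, and then makes it laminar.
The second step is the problem \Lam, recalled in Section~\ref{subsec:realization}, which Hirai, Iwamasa, Murota, and \v{Z}ivn\'y~\cite{HIMZ} solved in $O(n^4)$ time.
We keep this two-step plan, but replace both steps.
In particular, we obtain:
\begin{thm}\label{thm:lam}
\Lam\ can be solved in $O(n^2)$ time.
\end{thm}

\paragraph{Organization.}
We read an entry as a statement about two directed paths in the unknown tree: they overlap in the same direction, overlap in opposite directions, or do not overlap.
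We then recover the tree from the maximal cliques of overlapping paths.
This is the classical approach to intersection graphs of paths; see Monma and Wei~\cite{MW}.
Without the directions, recognizing edge intersection graphs of paths in a tree is NP-complete~\cite{GJ}.
With them, the cliques can be listed by lexicographic breadth-first search~\cite{RTL}, and the tree can be found by graph realization~\cite{BW,Fujishige} followed by suitable Whitney twists~\cite{Whitney}.
Section~\ref{sec:complete} carries this out and proves Theorems~\ref{thm:general} and~\ref{thm:lam}.
Section~\ref{sec:full} treats full multipartite systems, and Section~\ref{sec:lower} proves the lower bounds.
Section~\ref{sec:remark} shows that the problem becomes NP-hard if blocks may be omitted.

\paragraph{Preliminaries.}
Each edge of a phylogenetic tree $T$ divides the taxa into two sides, forming a {\it split}.
A phylogenetic tree is determined by its splits~\cite{Buneman}.
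An edge {\it cuts} a set $A$ if both sides meet $A$, and it is {\it internal} if neither of its ends is a leaf.
The {\it restriction} $T|A$ is the subtree spanned by $A$, with its vertices of degree two suppressed.
Each edge of $T|A$ stands for a path of $T$.
We call this path a {\it segment} and identify it with the edge.
A set family is {\it laminar} if any two members are nested or disjoint.

An {\it arc} of $T$ is an edge with a chosen direction.
Let $P(a,a')$ be the directed path from $a$ to $a'$, and let $-P$ be the reverse of a directed path $P$.
Two paths {\it overlap} if they have a common edge.
For taxa $a\ne a'$ and $b\ne b'$, define
\[
s_T(aa',bb'):=\begin{cases}
+1&\text{if $P(a,a')$ and $P(b,b')$ share an arc},\\
-1&\text{if $P(a,a')$ and $P(b',b)$ share an arc},\\
0&\text{if the two paths do not overlap}.
\end{cases}
\]
For four distinct taxa, these cases say that $T$ displays the first, second, and third quartet of~\eqref{eq:three}, respectively.
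If the pairs intersect, the value does not depend on $T$: it is $+1$ if $a=b$ or $a'=b'$, and it is $-1$ if $a=b'$ or $a'=b$.
Hence, if $T$ displays a complete $\A$-system, we can obtain $s_T(aa',bb')$ in constant time for any $a,a'\in A_i$ and $b,b'\in A_j$ with $i\neq j$.

\section{Complete quartet system on arbitrary groups}\label{sec:complete}
\subsection{\Res, \Ass, and \Rea}
Throughout this section, $\Q$ is a complete $\A$-system and $n_1=\max_i n_i$.
Since $\sum_{i<j}n_in_j=\frac12\sum_i n_i(N-n_i)$, and since every term $n_in_j$ with $i<j$ has $j\ge2$, we have
\begin{align}\label{eq:Nm}
Nm/2\le\sum_{i<j}n_in_j\le Nm .
\end{align}
We divide reconstruction into two subproblems.
\begin{description}
\item[\underline{\Res}]
\item[Given:] A compatible complete $\A$-system $\Q$.
\item[Problem:] Find trees $S_1,\dots,S_r$ such that some tree $T$ displaying $\Q$ has $T|A_i=S_i$ for all $i$.
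\item[\underline{\Ass}]
\item[Given:] $\Q$ and a solution $S_1,\dots,S_r$ of \Res.
\item[Problem:] Find a tree $T'$ that displays $\Q$ and has $T'|A_i=S_i$ for all $i$.
\end{description}
The second relies on a problem about sets.
Let $\chi_X$ be the indicator function of $X\subseteq[n]$, and put $\delta_X(a,b):=\chi_X(b)-\chi_X(a)$.
Given a partition $\B$ of $[n]$, write $X\approx Y$ if $\delta_X(a,b)=\delta_Y(a,b)$ whenever $a$ and $b$ lie in the same part.
\begin{description}
\item[\underline{\Rea}]
\item[Given:] A partition $\B$ of $[n]$ and sets $X_1,\dots,X_k\subseteq[n]$.
\item[Problem:] Find a directed tree $D$ with arcs $f_1,\dots,f_k$ and a map $\varphi:[n]\to V(D)$ such that
$Y_t:=\{a\mid \varphi(a)\text{ is on the head side of }f_t\}$
satisfies $Y_t\approx X_t$ for all $t$, or report that there are none.
\end{description}
We solve \Res\ in $O(N(m+\log N))$ time in Section~\ref{subsec:restriction}, \Ass\ in $O(Nm)$ time in Section~\ref{subsec:assembling}, and \Rea\ in Section~\ref{subsec:realization}, where we prove the following.
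\begin{thm}\label{thm:realization}
\Rea\ can be solved in $O((n+k)^2)$ time.
\end{thm}

Directions are useful because of a Helly property of a familiar kind (cf.~\cite{MW}).
\begin{lem}\label{lem:helly}
If finitely many directed paths in a tree pairwise share an arc, then some arc belongs to all of them.
\end{lem}
\begin{proof}
Fix one path $P$.
Each of the others meets $P$ in a subpath with at least one edge, and traverses it in the direction of $P$.
By the Helly property of intervals, it suffices to show that any two such subpaths $P\cap P'$ and $P\cap P''$ overlap.
Suppose that they do not.
Then a common arc $f$ of $P'$ and $P''$ lies off $P$.
The vertex $q$ of $P$ nearest to $f$ is an end of both subpaths, so one of them finishes at $q$ and the other starts at $q$.
Thus one of $P',P''$ traverses $f$ away from $P$ and the other traverses it toward $P$, a contradiction.
\end{proof}

\begin{exmp}
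Let $\A=(\{a,a'\},\{b,b'\},\{c,c'\})$ and $s_T(aa',bb')=s_T(bb',cc')=+1$.
If $s_T(aa',cc')=+1$, then Lemma~\ref{lem:helly} forces the split $\{\{a,b,c\},\{a',b',c'\}\}$.
If $s_T(aa',cc')=-1$, then the system is displayed by the tree with three internal edges that cut off $\{a',b'\}$, $\{b,c\}$, and $\{a,c'\}$.
In both cases the three paths overlap pairwise, and only the signs tell the cases apart.
\qqed
\end{exmp}

Let $u$ be a segment of $T|A$ directed from $p$ to $p'$.
If $p$ is a leaf, put $x_1=x_2=p$.
Otherwise, take $x_1,x_2\in A$ from two different branches at $p$ that do not contain $p'$.
Choose $y_1,y_2$ in the same way at $p'$.
Then $u=P(x_1,y_1)\cap P(x_2,y_2)$.
We call $x_1,x_2,y_1,y_2$ the {\it witnesses} of $u$.
They can be chosen from $T|A$ alone, for all segments together, in $O(|A|)$ time.
Applying Lemma~\ref{lem:helly} to four paths gives:
\begin{lem}\label{lem:witness}
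Let $u$ and $v$ be directed segments of $T|A$ and $T|B$, with witnesses $x_1,x_2,y_1,y_2$ and $x'_1,x'_2,y'_1,y'_2$.
Then $u$ and $v$ share an arc if and only if $s_T(x_ky_k,x'_ly'_l)=+1$ for all $k,l\in\{1,2\}$.
\end{lem}

\subsection{Algorithm for \Res}\label{subsec:restriction}
Take a tree displaying $\Q$, and contract every internal edge that cuts $A_i$ for at most one index $i$.
No entry changes.
Hence there is a tree $T$ displaying $\Q$ in which every internal edge cuts at least two groups.
We compute $T|A_i$ for each $i$ separately.

Fix $a_0\in A_i$ and put $A:=A_i\setminus\{a_0\}$.
A {\it cluster} is a side of a split of $T|A_i$ that does not contain $a_0$.
The clusters form a laminar family containing $A$ and its singletons.
Attaching $a_0$ to the root of its Hasse diagram gives $T|A_i$.

For each $j\ne i$ fix $b_j\in A_j$.
The paths $P(b_j,b)$ and $P(b,b_j)$ with $j\neq i$ and $b\in A_j\setminus\{b_j\}$ are called {\it probes}.
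For a probe $P(b,b')$, let $h(a)$ be the distance from $b$ to the vertex of the probe nearest to $a$.
Then $s_T(aa',bb')$ is the sign of $h(a')-h(a)$.
Therefore two values of
\[
g(a):=\max\{h(a),h(a_0)\}\qquad(a\in A)
\]
can be compared in constant time.
A {\it level set} of the probe is a nonempty set of the form $\{a\in A\mid g(a)\ge\theta\}$.

\begin{lem}\label{lem:level}
Every level set is a cluster.
Every cluster other than $A$ and the singletons is a level set of some probe.
\end{lem}
\begin{proof}
A level set with $\theta\le h(a_0)$ equals $A$.
One with $\theta>h(a_0)$ consists of the taxa of $A_i$ on the head side of an arc of the probe, and it avoids $a_0$.
Conversely, a cluster $C$ with $2\le|C|<|A|$ is cut off by an internal edge of $T$.
This edge cuts some $A_j$ with $j\ne i$, so some probe traverses it toward $C$.
Then $C$ is a level set of that probe.
\end{proof}

Sorting $A$ afresh for each probe would lose a logarithmic factor.
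We avoid this by using the clusters already found.
They are stored as a rooted tree, with one representative taxon for each cluster.
\begin{description}
\item[Algorithm~1 (for the clusters of $T|A_i$):]
\item[Step 1:] Let $\mathcal L$ consist of $A$ and its singletons.
\item[Step 2:] For each probe, find $x\in A$ maximizing $g$.
For each $C\neq\{x\}$ that contains $x$ and is in $\mathcal L$ at this moment, do the following.
\begin{description}
\item[2-1:] Let $C'$ be the child of $C$ containing $x$.
Sort the other children by the values of $g$ at their representatives.
Let $E_1,\dots,E_q$ be the unions of the classes of equal value, in decreasing order of value.
\item[2-2:] Add $C'\cup E_1\cup\dots\cup E_t$ to $\mathcal L$ for $1\le t<q$.
\end{description}
\item[Step 3:] Output $\mathcal L$.\qqed
\end{description}

\begin{prop}\label{prop:restriction}
Algorithm~{\rm 1} finds all clusters in $O(n_i(N-n_i)+n_i\log n_i)$ time.
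Hence \Res\ can be solved in $O(N(m+\log N))$ time.
\end{prop}
\begin{proof}
(Validity).
Suppose that $\mathcal L$ consists of clusters when a probe is taken up.
By Lemma~\ref{lem:level}, it suffices to show that the sets added are exactly the level sets of the probe missing from $\mathcal L$.
Each level set $U$ contains $x$, and $\mathcal L\cup\{U\}$ is laminar.
Thus $g$ is constant on every member of $\mathcal L$ that avoids $x$.

Let $U$ be the level set whose threshold is the value of $g$ on $E_t$, where $t<q$.
It contains $x$ and $E_1$, and it avoids $E_q$.
Laminarity gives $C'\subseteq U\subseteq C$, so $U$ is the set added in Step~2-2.
Conversely, let $U\notin\mathcal L$ be a level set, and let $C$ be the smallest member of $\mathcal L$ containing it.
Then $C'\subsetneq U\subsetneq C$, so $U$ is added when $C$ is processed.

(Complexity).
Sorting $d$ items into classes of sizes $d_1,\dots,d_q$ takes $O(d+\sum_t d_t\log(d/d_t))$ time (cf.~\cite{MS}).
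Indeed, find the median in linear time~\cite{BFPRT}, remove its class, and recurse on the smaller items and on the larger items.
A class of size $d_t$ takes part in at most $1+\log_2(d/d_t)$ rounds.

For a non-singleton $C\in\mathcal L$, let $d(C)$ be its number of children minus one.
Then $\sum_C d(C)=|A|-1$.
Put $\Phi:=\sum_C d(C)\log d(C)$, which is nonnegative and initially at most $n_i\log n_i$.
Processing $C$ replaces $d=d(C)$ by the class sizes $d_1,\dots,d_q$, and so decreases $\Phi$ by $\sum_t d_t\log(d/d_t)$.
Hence the cost of a probe is at most a constant times $n_i$ plus the decrease of $\Phi$.
There are fewer than $2(N-n_i)$ probes.
The last assertion follows by summing over $i$ and using~\eqref{eq:Nm}.
\end{proof}

\subsection{Algorithm for \Ass}\label{subsec:assembling}
Fix a tree $T$ that displays $\Q$ and has $T|A_i=S_i$ for all $i$.
We consider the segments of $S_1,\dots,S_r$, regarding segments of different $S_i$ as different objects.
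There are fewer than $2N$ of them.
Distinct segments of one $S_i$ do not overlap.
So, by Lemma~\ref{lem:witness}, we can test in constant time whether two directed segments share an arc.

\subsubsection{Maximal cliques}
A {\it clique} is a nonempty set of directed segments that pairwise share an arc.
If $K$ is a clique, then so is $-K:=\{-u\mid u\in K\}$.
For an arc $f$ of $T$, let $K(f)$ be the set of directed segments containing $f$.
By Lemma~\ref{lem:helly}, every maximal clique has the form $K(f)$.
The maximal cliques play the role of the minimal laminarizable family in~\cite{HI}.

We order the undirected segments by lexicographic breadth-first search (LexBFS)~\cite{RTL} in the graph in which overlapping segments are adjacent.
This takes $O(N^2)$ time, and the resulting order $<$ has the following defining property.
\begin{description}
\item[(L)] If $v<w$ and some segment before $v$ overlaps exactly one of $v$ and $w$, then the first such segment overlaps $v$.
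\end{description}
Both directions of a segment are given its position in the order.
For a directed segment $z$, let $\Gamma(z)$ be the set of directed segments before $z$ that share an arc with $z$.
The claim in the next proof is a standard descent argument for LexBFS; it also follows from a theorem of Berry and Bordat~\cite{BB} (see~\cite{ACTV}).

\begin{lem}\label{lem:two}
We can write $\Gamma(z)=\Gamma_1\cup\Gamma_2$ so that two members of $\Gamma(z)$ share no arc if and only if one is in $\Gamma_1\setminus\Gamma_2$ and the other is in $\Gamma_2\setminus\Gamma_1$.
\end{lem}
\begin{proof}
We first show the following.
\begin{cl}
For an edge $e$ of $T$ on $z$, no two members of $\Gamma(z)$ lie in different components of $T-e$.
\end{cl}
Call a triple $u<v<w$ of segments {\it bad} if
\begin{itemize}
\item $u$ and $v$ lie in different components of $T-e$,
\item $u$ overlaps $w$, and
\item each segment before $u$ overlaps $w$ if and only if it overlaps $z$.
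\end{itemize}
A counterexample to the claim gives a bad triple with $w=z$.
Choose a bad triple with $u$ as early as possible.
The segment $u$ overlaps $w$ but not $v$.
By (L), the first segment $d$ overlapping exactly one of $v,w$ overlaps $v$, and $d<u$.
Since $d$ does not overlap $w$, it does not overlap $z$.
So $d$ avoids $e$, and it lies in the same component of $T-e$ as $v$.
Each segment before $d$ overlaps either all or none of $v,w,z$.
Hence $d<u<v$ is bad, a contradiction.
This proves the claim.

By the claim, the subpaths $x\cap z$ for $x\in\Gamma(z)$ pairwise have a common vertex.
So they all contain one vertex $q$.
Each of them has an edge, and thus contains the arc of $z$ entering $q$ or the arc of $z$ leaving $q$.
Let $\Gamma_1$ and $\Gamma_2$ consist of the members containing the former and the latter arc, respectively.
A member of $\Gamma_1\setminus\Gamma_2$ and a member of $\Gamma_2\setminus\Gamma_1$ share no arc on $z$.
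By Lemma~\ref{lem:helly}, they share no arc at all.
\end{proof}

Hence $\Gamma(z)\cup\{z\}$ has at most two maximal subcliques.
We denote them by $K_1(z)$ and $K_2(z)$, which are equal if there is only one.
\begin{description}
\item[Algorithm~2 (for the maximal cliques):]
\item[Step 1:] Compute the LexBFS order.
\item[Step 2:] For each directed segment $z$, in this order, do the following.
\begin{description}
\item[2-1:] If $\Gamma(z)\neq\emptyset$, let $y$ be its last member.
If some $x\in\Gamma(z)$ shares no arc with $y$, choose such an $x$ and put $x':=y$.
Otherwise, choose $x\in\Gamma(z)\cap(K_1(y)\setminus K_2(y))$ and $x'\in\Gamma(z)\cap(K_2(y)\setminus K_1(y))$ if both exist.
\item[2-2:] If no pair $x,x'$ was chosen, put $K_1(z):=K_2(z):=\Gamma(z)\cup\{z\}$.
Otherwise, let $K_1(z)$ and $K_2(z)$ consist of the members of $\Gamma(z)\cup\{z\}$ that share an arc with $x$ and with $x'$, respectively.
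\end{description}
\item[Step 3:] Output those sets $K_l(y)$ that are not of the form $K_{l'}(z)\setminus\{z\}$.\qqed
\end{description}

\begin{prop}\label{prop:cliques}
There are $O(N)$ maximal cliques, and Algorithm~{\rm 2} lists them in $O(N^2)$ time.
\end{prop}
\begin{proof}
(Validity).
If all members of $\Gamma(z)$ share an arc with $y$, then $\Gamma(z)\subseteq\Gamma(y)\cup\{y\}$.
By Lemma~\ref{lem:two} for $y$, Step~2-1 therefore finds two members of $\Gamma(z)$ sharing no arc whenever they exist.
By Lemma~\ref{lem:two} for $z$, Step~2-2 is then correct.

A maximal clique with last member $y$ is $K_1(y)$ or $K_2(y)$, and it survives Step~3.
Now suppose that $K=K_l(y)$ is not a maximal clique.
Let $z\notin K$ be an earliest directed segment for which $K\cup\{z\}$ is a clique.
Then $z$ comes after $y$ by the definition of $K_l(y)$.
By the choice of $z$, the clique $K\cup\{z\}$ is maximal in $\Gamma(z)\cup\{z\}$.
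So $K$ is discarded in Step~3.

(Complexity).
Step~2 takes $O(N)$ time for each $z$.
In Step~3, the set $K_{l'}(z)\setminus\{z\}$ needs to be compared only with $K_1(y)$ and $K_2(y)$ for its last member $y$.
This also takes $O(N)$ time.
\end{proof}

\subsubsection{From cliques to a tree}
Let $\B$ be the partition of $[n]$ into the connected components of the hypergraph $\A$.
If the groups are disjoint, then $\B=\A$.
Choose one clique from each pair $\{K,-K\}$ of maximal cliques, and write the chosen cliques as $K(f_1),\dots,K(f_k)$.
The arcs $f_t$ lie on distinct edges of $T$.
Let $Z_t$ be the set of taxa on the head side of $f_t$.

We do not know $Z_t$, but we know $\delta_{Z_t}$ on every group.
If $K(f_t)$ contains a directed edge of $S_i$, then $Z_t\cap A_i$ is the head side of that edge.
Otherwise $f_t$ does not cut $A_i$, and $\delta_{Z_t}$ vanishes on $A_i$.
Propagating these differences through intersecting groups determines $\chi_{Z_t}$ on each part of $\B$ up to an additive constant.
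Thus we can compute a set $X_t\approx Z_t$ in $O(N)$ time.
\begin{description}
\item[Algorithm~3 (for \Ass):]
\item[Step 1:] Run Algorithm~2, and compute $X_1,\dots,X_k$ as above.
\item[Step 2:] Solve \Rea\ for $\B$ and $X_1,\dots,X_k$, obtaining $(D,\varphi)$.
\item[Step 3:] Attach each taxon $a$ as a new leaf to $\varphi(a)$, and output the restriction $T'$ of the resulting undirected tree to $[n]$.\qqed
\end{description}

\begin{prop}\label{prop:quadratic}
Algorithm~{\rm 3} solves \Ass\ in $O(N^2)$ time.
\end{prop}
\begin{proof}
(Validity).
A solution in Step~2 exists: contract all edges of $T$ other than those of $f_1,\dots,f_k$.
Apart from the splits that cut off one taxon, the splits of $T'$ are given by the sets $Y_t\approx Z_t$.

Let $a,a'\in A_i$ and $b,b'\in A_j$ be four distinct taxa, where $i\ne j$.
Then $s_{T'}(aa',bb')=+1$ if and only if $\delta_{Z_t}(a,a')=\delta_{Z_t}(b,b')\ne0$ for some $t$.
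This condition implies $s_T(aa',bb')=+1$.
Conversely, suppose that $P(a,a')$ and $P(b,b')$ share an arc $f$ in $T$.
Then $K(f)$ contains a segment of $S_i$ on the first path and a segment of $S_j$ on the second.
Since $K(f)$ is contained in some $\pm K(f_t)$, the arc $f_t$ or its reverse lies on both paths, and the condition holds.
Exchanging $b$ and $b'$ treats the value $-1$.
So $T'$ and $T$ agree on every entry.

Finally, each $Z_t$ that divides $A_i$ induces a split of $S_i$.
Every split of $S_i$ arises in this way, since every directed segment belongs to a maximal clique.
Hence $T'|A_i=S_i$.

(Complexity).
We have $n\le N$ and $k=O(N)$.
Apply Proposition~\ref{prop:cliques} and Theorem~\ref{thm:realization}.
\end{proof}

\subsubsection{Case of one large group}
If $m$ is much smaller than $N$, we first set aside most of $A_1$.
For a segment $v$ of $S_j$ with $j\ge2$, the edges of $S_1$ overlapping $v$ form a path in $S_1$, possibly empty.
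\begin{description}
\item[Algorithm~4 (for \Ass):]
\item[Step 1:] For each such $v$, {\it mark} the first and last edges of this path.
Let $A_1'$ consist of the witnesses of all marked edges and two arbitrary taxa of $A_1$.
Put $S':=S_1|A_1'$.
\item[Step 2:] Apply Algorithm~3 to the groups $A'_1,A_2,\dots,A_r$, the corresponding entries of $\Q$, and the trees $S',S_2,\dots,S_r$.
Let $T'$ be the output.
\item[Step 3:] The tree $S_1$ arises from $S'=T'|A'_1$ by subdividing edges and attaching subtrees at non-leaf vertices.
Do the same in $T'$.
To subdivide an edge of $S'$, insert the new vertices, in their order, into any one edge of the corresponding segment of $T'$.
Output the resulting tree $T''$.\qqed
\end{description}

\begin{prop}\label{prop:assembling}
Algorithm~{\rm 4} solves \Ass\ in $O(Nm)$ time.
\end{prop}
\begin{proof}
(Validity).
By the choice of $A_1'$, every marked edge is an edge of $S'$.
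If $x\in A_1\cap A_j$ with $j\ge2$, then the edges at $x$ in $S_1$ and in $S_j$ overlap.
The former is therefore marked, and $x\in A_1'$.
So the taxa attached in Step~3 are not already in $T'$.
It follows that $T''$ is a phylogenetic tree, that $T''|A_i=S_i$ for all $i$, and that $T''$ displays $\Q_{ij}$ for $2\le i<j$.

Fix distinct $b,b'\in A_j$ with $j\ge2$, and write $\pi$ for the path $P(b,b')$ in either $T$ or $T''$.
It remains to show that the assertion
\begin{align}\label{eq:share}
\text{$u$ shares an arc with $\pi$ in $T$}\iff\text{$u$ shares an arc with $\pi$ in $T''$}
\end{align}
holds for every directed edge $u$ of $S_1$.
It holds for every directed edge of $S'$, by Lemma~\ref{lem:witness} with $A=A_1'$ and $B=\{b,b'\}$.
This settles the edges of $S'$ that are not subdivided.

An edge of an attached subtree does not overlap $\pi$ in $T''$, by construction.
Nor does it in $T$, because every edge of $S_1$ overlapping $\pi$ lies on a path whose first and last edges are marked.

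Finally, let $u$ be a piece of a subdivided edge $w$ of $S'$.
If $\pi$ does not overlap $w$, there is nothing to prove.
Otherwise, in $T$, some segment $v$ of $S_j$ on $\pi$ overlaps a piece of $w$.
No piece of $w$ is marked, so the two edges marked for $v$ are edges of $S'$ on opposite sides of $w$.
By~\eqref{eq:share} for $S'$, the path $\pi$ overlaps these two edges in both trees.
Hence it traverses all of $w$ in both trees, and in the same direction by~\eqref{eq:share} for $w$.
This gives~\eqref{eq:share} for $u$.

(Complexity).
There are $O(m)$ segments $v$, so Step~1 takes $O(Nm)$ time and $|A'_1|=O(m)$.
Step~2 takes $O(m^2)$ time, and Step~3 takes $O(N)$ time.
\end{proof}

\subsection{Algorithm for \Rea}\label{subsec:realization}
Digraphs may have loops and parallel arcs.
Let a digraph $G$ consist of a spanning tree with arcs $f_1,\dots,f_k$ and some further arcs.
Its {\it network matrix} has a row for each $f_t$ and a column for each further arc $c$.
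The entry is $+1$, $-1$, or $0$ according as the tree path from the tail of $c$ to its head uses $f_t$ forward, uses it backward, or does not use it.
Network matrices are totally unimodular~\cite[Section~19.3]{Schrijver}.
We use two published results.
\begin{thm}[\cite{BW,Fujishige}]\label{thm:BW}
Let a $\{0,1\}$-matrix with $k$ rows be given by its $\nu$ nonzero entries, with no zero row or column.
In $O(\nu\,\alpha(\nu,k))$ time one can find a tree whose edges are the rows and in which every column is the edge set of a path, or decide that none exists.
Here $\alpha$ is the inverse Ackermann function.
\end{thm}
\begin{thm}[\cite{Camion}]\label{thm:Camion}
Two totally unimodular matrices with the same support can be transformed into each other by multiplying rows and columns by $-1$.
\end{thm}
Consequently, given a network matrix with at most $p$ rows and at most $p$ columns, we can find a digraph for it in $O(p^2)$ time.
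Apply Theorem~\ref{thm:BW} to the support, treating zero rows as pendant edges and zero columns as loops.
The time is $O(p^2)$, since $\alpha(\nu,k)=O(1)$ for $\nu\ge k\log k$ and $\alpha(\nu,k)=O(\log k)$ always.
Then orient the graph arbitrarily, and reverse arcs according to Theorem~\ref{thm:Camion}.
The multipliers are found along a spanning forest of the bipartite support graph.

This does not yet solve \Rea.
Columns that should start at the same taxon may come out with a common head instead of a common tail, and this may happen in some parts of $\B$ and not in others.
We first show how to repair this defect.

\subsubsection{Straightening triangles}
Let $\Z(G)$ be the space of real circulations of $G$.
Two digraphs on the same arc set are {\it equivalent} if they have the same circulations.
Deleting, contracting, or reversing the same arcs in equivalent digraphs gives equivalent digraphs.
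Equivalent digraphs have the same loops, and the same parallel and antiparallel pairs of non-loop arcs.

A {\it triangle} is an ordered triple $(c_1,c_2,c_3)$ of distinct non-loop arcs with $\chi_{\{c_1,c_2,c_3\}}\in\Z(G)$.
Its arcs form a directed cycle of length three.
The triangle is {\it straight} if this cycle runs in the cyclic order $c_1,c_2,c_3$, and {\it twisted} otherwise.
Reversing all arcs of $G$ preserves $\Z(G)$ and exchanges the two types.
Deleting or contracting other arcs does not change the type of a triangle, as long as none of its arcs becomes a loop.

\begin{lem}\label{lem:menger}
Let $\Delta$ and $\Delta'$ be arc-disjoint triangles of $G$.
Suppose that their vertex sets are joined by three vertex-disjoint undirected paths, possibly of length zero.
Then whether $\Delta$ and $\Delta'$ have the same type depends only on $\Z(G)$.
\end{lem}
\begin{proof}
Each path contains exactly one vertex of each triangle, and hence no arc of either.
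Contract the arcs of the paths in $G$ and in an equivalent digraph $G^*$.
In $G$, the triangles become triangles on the same three vertices.
So, for some permutation $\sigma$, the $l$th arc of $\Delta'$ is parallel to the $\sigma(l)$th arc of $\Delta$ for all $l$, or antiparallel to it for all $l$.
By equivalence, the same holds in the contraction of $G^*$.
In either digraph, the types agree exactly when the arcs are parallel and $\sigma$ is even, or the arcs are antiparallel and $\sigma$ is odd.
\end{proof}

The next algorithm performs twists in the sense of Whitney~\cite{Whitney}.
\begin{description}
\item[Algorithm~5 (for straightening triangles):]
\item[Input:] A digraph $G=(V,E)$ and a list of $\tau$ arc-disjoint triangles, all of which are straight in some unknown digraph $G^*$ equivalent to $G$.
\item[Output:] A digraph equivalent to $G$ in which all listed triangles are straight.
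\item[Step 1:] If no listed triangle is twisted, output $G$.
Otherwise, if all are twisted, output $G$ with all arcs reversed.
In either case, stop.
\item[Step 2:] Choose a straight $\Delta$ and a twisted $\Delta'$ from the list.
Find a set $W$ of at most two vertices that meets every undirected path from $V(\Delta)$ to $V(\Delta')$.
Let $V_1$ be the set of vertices connected to $V(\Delta)\setminus W$ in $G-W$.
Let $E_1$ consist of the arcs with an end in $V_1$ and the arcs of listed triangles with a vertex in $V_1$.
Put $G_1:=(V_1\cup W,E_1)$ and $G_2:=(V\setminus V_1,E\setminus E_1)$.
\item[Step 3:] If $W=\{x,y\}$ has two elements and both $G_1$ and $G_2$ contain an undirected $x$--$y$ path, go to Step~4.
Otherwise, recurse on $G_1$ and $G_2$, output the disjoint union of the results, and stop.
\item[Step 4:] For $l=1,2$, add a new arc $e_l$ from $x$ to $y$ to $G_l$, and recurse on this digraph $G_l^+$ to obtain $H_l$.
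Glue $H_1$ and $H_2$ by identifying the tails of $e_1,e_2$ and identifying their heads.
Delete $e_1$ and $e_2$, and output the result.\qqed
\end{description}

\begin{prop}\label{prop:straight}
Algorithm~{\rm 5} is correct and runs in $O((\tau+1)|E|)$ time, if isolated vertices are discarded.
\end{prop}
\begin{proof}
(Validity).
Since $\Delta$ and $\Delta'$ have the same type in $G^*$, the set $W$ exists by Lemma~\ref{lem:menger} and Menger's theorem.
Every listed triangle lies entirely in $G_1$ or in $G_2$, with $\Delta$ in $G_1$ and $\Delta'$ in $G_2$.
We use induction on $\tau$.

Each digraph passed to the recursion arises from $G$ by deleting, contracting, and reversing arcs outside its own triangles.
This is clear for $G_1$ and $G_2$.
To obtain $G_1^+$, keep only an $x$--$y$ path of $G_2$, contract all but one of its arcs, and reverse that arc if necessary.
The case of $G_2^+$ is symmetric.
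The same operations on $G^*$ give an equivalent digraph in which the remaining listed triangles are straight.
So the recursive calls have valid inputs.

If the algorithm stops in Step~3, then no cycle uses arcs of both $G_1$ and $G_2$.
Hence $\Z(G)=\Z(G_1)\oplus\Z(G_2)$, and the output is equivalent to $G$.
In Step~4, the arcs $e_1,e_2$ are not loops, and the circulation space of the output is
\[
\{(z_1,z_2)\mid (z_1,\lambda)\in\Z(H_1)\text{ and }(z_2,-\lambda)\in\Z(H_2)\text{ for some }\lambda\in\mathbf R\},
\]
where $\lambda$ and $-\lambda$ are the values on $e_1$ and $e_2$.
The same formula with $G_l^+$ in place of $H_l$ describes $\Z(G)$.
So the output is again equivalent to $G$.
Its listed triangles are straight because they are straight in $H_1$ and $H_2$.

(Complexity).
Each split divides the list into two nonempty lists, so there are $O(\tau+1)$ calls.
Every call has at most $|E|$ arcs.
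It takes $O(|E|)$ time, since $W$ is found by at most three searches for an augmenting path.
\end{proof}

\subsubsection{General case}
Call two elements in the same part of $\B$ {\it twins} if no $X_t$ separates them.
Twins can be given the same image under $\varphi$.
We therefore keep one element from each class of twins; the classes are found in $O(nk)$ time by partition refinement.
We then define a matrix $M$ with $k$ rows, whose columns are the following ordered pairs.
\begin{itemize}
\item A part with one element contributes no column.
\item A part $\{b_0,b_1\}$ contributes $(b_0,b_1)$.
\item In a larger part, fix three elements $b_0,b_1,b_2$.
The part contributes $(b_0,b_1)$, $(b_1,b_2)$, $(b_2,b_0)$, and the pairs $(b_0,a)$, $(b_1,a)$, $(b_2,a)$ for each further element $a$.
\end{itemize}
The entry in row $t$ and column $(a,b)$ is $\delta_{X_t}(a,b)$.
There are at most $3n$ columns, and none is zero.
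The first three columns of a larger part sum to zero, so they form a triangle in every digraph with network matrix $M$.
We list these triangles, with their arcs in the order written above.

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Suppose that a solution $(D^*,\varphi^*)$ exists.
For each column $(a,b)$, add to $D^*$ an arc from $\varphi^*(a)$ to $\varphi^*(b)$.
This gives a digraph $G^*$ with network matrix $M$ in which all listed triangles are straight.

Compute some digraph $G$ with network matrix $M$.
The vectors $\chi_{\{c\}}-\sum_tM_{tc}\chi_{\{f_t\}}$, one for each column $c$, form a basis of $\Z(G)$ and also of $\Z(G^*)$.
So $G$ is equivalent to $G^*$, and we may apply Algorithm~5.
If its output is disconnected, choose one vertex in each component and identify the chosen vertices; this does not change the circulations.
We obtain a connected digraph equivalent to $G$ in which all listed triangles are straight.
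By equivalence, its arcs $f_1,\dots,f_k$ form a spanning tree $D$, and its network matrix is $M$.

We now define $\varphi$.
A part with one element is mapped anywhere.
A part $\{b_0,b_1\}$ is mapped to the tail and the head of its arc.
For a larger part, the straight triangle runs through distinct vertices $v_0,v_1,v_2$, with $(b_0,b_1)$ going from $v_0$ to $v_1$, with $(b_1,b_2)$ from $v_1$ to $v_2$, and with $(b_2,b_0)$ from $v_2$ to $v_0$.
Put $\varphi(b_l):=v_l$.

Let $a$ be a further element of this part.
For an arc $c$, let $\partial c$ be the unit vector of its head minus the unit vector of its tail.
This is a linear function of the column of $c$.
Since $\delta_{X_t}(b_0,a)=\delta_{X_t}(b_0,b_l)+\delta_{X_t}(b_l,a)$, the vector
\[
\psi:=\chi_{\{v_l\}}+\partial(b_l,a)
\]
does not depend on $l\in\{0,1,2\}$.
Let $w$ be the head of the arc $(b_0,a)$, and suppose that its tail is not $v_0$.
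Then $\|\psi\|_1=3$, and $\psi$ is positive only at $v_0$ and $w$.
For $l$ with $v_l\notin\{v_0,w\}$ we get $\|\partial(b_l,a)\|_1=\|\psi-\chi_{\{v_l\}}\|_1=4$, which is impossible.
So the arc goes from $v_0$ to $w$, and we put $\varphi(a):=w$.

Now each element $a\neq b_0$ of a part occurs with $b_0$ in a column whose arc joins their images in the correct direction.
Hence $\delta_{Y_t}(b_0,a)=\delta_{X_t}(b_0,a)$ for all $t$, and so $Y_t\approx X_t$.

All of this takes $O((n+k)^2)$ time.
On an arbitrary input, we run the procedure for at most this long and check its output in $O((n+k)^2)$ time.
If the run or the check fails, no solution exists.
\end{proof}

In \Lam~\cite{HIMZ,HI}, we are given a partition $\B$ of $[n]$ and a family $\mathcal F$ of sets, each of which divides at least two parts.
In our notation, two sets $X,Y$ are equivalent if $X\approx Y$ or $X\approx[n]\setminus Y$.
The members of $\mathcal F$ are pairwise inequivalent.
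The task is to replace each member by an equivalent set so that the family becomes laminar, or to report that this is impossible.

\begin{proof}[Proof of Theorem~\ref{thm:lam}]
A laminar family on $[n]$ has at most $2n$ members, so we may assume $\mathcal F=\{X_1,\dots,X_k\}$ with $k\le2n$.
Given a solution of \Rea, choose a root of $D$ and take, for each arc, the elements mapped to the side away from the root.
These sets solve \Lam.
Conversely, a solution of \Lam\ gives a rooted tree with one edge above each member.
Map each element to the smallest member containing it, or to the root if there is none, and direct the edge for $X_t$ so that $Y_t\approx X_t$.
This solves \Rea.
Now apply Theorem~\ref{thm:realization}.
\end{proof}

\subsection{Algorithm for \QCP}\label{subsec:decision}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
The bound for reconstruction follows from Propositions~\ref{prop:restriction} and~\ref{prop:assembling}.
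It is at most $O(N^2)$.

For \QCP, put $c_i:=\binom{n_i}2$, and first write each block $\Q_{ij}$ into a $c_i\times c_j$ table.
If $n_i\ge4$, then every pair in $A_j$ is disjoint from at least $\binom{n_i-2}{2}\ge c_i/6$ pairs in $A_i$.
The same holds with $i$ and $j$ exchanged.
Hence $c_ic_j=O(|\Q_{ij}|+1)$, and the tables have total size $O(|\Q|+r^2)$.
Moreover,
\[
\sum_{i<j}c_ic_j\ge N^2/16 .
\]
Indeed, if $n_1\ge N/2$, then $c_1\ge n_1^2/4$ suffices.
Otherwise $m>N/2$, and we use $c_i\ge n_i/2$ and~\eqref{eq:Nm}.
Thus $N^2=O(|\Q|+r^2)$.

Run the reconstruction algorithm, stopping it if it exceeds its time bound.
If it does not return a phylogenetic tree on $[n]$, then $\Q$ is incompatible.
Otherwise, compute the distances $d$ between all leaves of the returned tree $T'$ in $O(n^2)$ time, with unit edge lengths.
The value $s_{T'}(aa',bb')$ is the sign of
\[
d(a,b')+d(a',b)-d(a,b)-d(a',b').
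\]
So each quartet can be checked in constant time.
If all checks succeed, output $T'$.
Otherwise $\Q$ is incompatible.
\end{proof}

\section{Full multipartite quartet system}\label{sec:full}
Since overlapping groups are allowed, full multipartite systems need no separate algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:main}~{\rm (1)} and~{\rm (2)}]
For a partition, $N=n$ and no block is empty, so $r^2=O(|\Q|)$.
Hence Theorem~\ref{thm:general} gives both assertions for complete $\A$-partite systems.
Its proof also shows that $n^2=O(|\Q|)$.

Let $\Q$ be full $\A$-partite, with the full system $\Q_i$ on $A_i$.
Put $\A^+:=(A_1,\dots,A_r,A_1,\dots,A_r)$, and define a complete $\A^+$-system $\Q^+$ as follows.
Between copies of $A_i$ and $A_j$ with $i\ne j$, use the given block.
Between the two copies of $A_i$, the entry for disjoint pairs $\{a,a'\}$ and $\{b,b'\}$ is $ab||a'b'$ or $ab'||a'b$ if that quartet is in $\Q_i$, and it is $aa'|bb'$ otherwise.
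(If both are in $\Q_i$, then $\Q$ is incompatible.)
Each entry of $\Q^+$ is obtained from one entry of $\Q$.

Suppose that $T$ displays $\Q$.
Since $\Q_i$ is full, $T$ displays a quartet $ab||cd$ in $A_i$ exactly when it belongs to $\Q_i$.
So $T$ displays $\Q^+$.
Any tree displaying $\Q^+$ has the same restriction as $T$ to every four taxa of $A_i$, and hence displays $\Q$.
Thus reconstruction for $\Q$ reduces to reconstruction for $\Q^+$, which takes $O(n^2)$ time because $N=2n$.
For \QCP, we tabulate $\Q$, run this algorithm under its time bound, and check every quartet of $\Q$ as in Section~\ref{subsec:decision}.
The total time is $O(|\Q|+n^2)=O(|\Q|)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
We use the usual adversary and counting arguments for tree reconstruction (cf.~\cite{KLW}).

\begin{proof}[Proof of Theorem~\ref{thm:main}~{\rm (3)}]
Suppose that an algorithm for \QCP\ outputs a tree $T$ without reading some entry.
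Change this entry to a quartet that $T$ does not display.
The algorithm still outputs $T$, which is now wrong.
So it must read all $\Omega(|\Q|)$ entries of every compatible input.

Next, run a reconstruction algorithm on the system of the star with leaves $[n]$.
Let $T_{ab}$ be the tree whose only internal edge cuts off $\{a,b\}$.
The systems of $T_{ab}$ and of the star differ exactly in the entries that contain both $a$ and $b$.
If such entries exist, the algorithm must read one of them, since no tree displays both systems.
An entry contains six pairs of taxa.
For complete $\A$-partite systems, this argument applies to all pairs from different groups.
By~\eqref{eq:Nm}, it gives $\Omega(nm)$ look-ups.
For full $\A$-partite systems, it also applies to the pairs inside groups of size at least four.
At most $n$ pairs remain, so $\Omega(n^2)$ look-ups are needed.

It remains to prove the bound $\Omega(n\log n)$ for complete systems.
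Let $A_1$ be a largest group.
If $n_1<n/2$, then $m>n/2$ and there is nothing more to show.
Otherwise, fix distinct $b,b'\in A_2$.
Take a path from $b$ to $b'$ with $n_1$ inner vertices, and attach the taxa of $A_1$ to these vertices bijectively.
Attach all remaining taxa to the neighbor of $b$.
The $n_1!$ bijections give distinct compatible systems, and each needs a different output.
A look-up has three possible answers, so at least $\log_3 n_1!=\Omega(n\log n)$ look-ups are needed.
\end{proof}

\section{Concluding remark}\label{sec:remark}
Theorem~\ref{thm:general} removes the assumption that the groups are disjoint.
The assumption that every two groups are compared cannot be removed unless $\mathrm P=\mathrm{NP}$.
The following reduction is in the spirit of those for interval sandwich problems~\cite{GKS}.

\begin{prop}
If arbitrary blocks may be omitted, then \QCP\ is NP-hard even when $\A$ is a partition into pairs.
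\end{prop}
\begin{proof}
We reduce from the NP-complete problem \textsc{Betweenness}~\cite{Opatrny}.
There we are given a set $U$ and triples $(x,y,z)$ of distinct elements, and we seek a linear order of $U$ in which $y$ is between $x$ and $z$ for every triple.
Create disjoint ordered pairs of taxa: a pair $L$, a pair $I_x$ for each $x\in U$, and two pairs $J,J'$ for each triple $(x,y,z)$.
We identify each pair with its directed path.
Prescribe the following signs, and omit all other blocks.
\begin{itemize}
\item $L$ has sign $+1$ with every other pair, and distinct pairs $I_x$ have sign $0$ with each other.
\item $J$ has signs $+1,+1,0$ with $I_x,I_y,I_z$, and $J'$ has signs $0,+1,+1$ with them.
\end{itemize}
In a tree with these signs, the subpaths $I_x\cap L$ are pairwise edge-disjoint, and so they order $U$.
By Lemma~\ref{lem:helly}, $J\cap L$ overlaps both $I_x\cap L$ and $I_y\cap L$.
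Since $J$ does not overlap $I_z$, the element $z$ is not between $x$ and $y$.
Likewise, $x$ is not between $y$ and $z$.
Hence $y$ is between $x$ and $z$.

Conversely, given a valid order, take a directed path whose arcs are the elements of $U$ in this order.
Assign to $L$ the whole path, to $I_x$ the arc $x$, and to $J$ and $J'$ the shortest subpaths containing $x,y$ and $y,z$, respectively.
Attach the two taxa of each pair as leaves to the start and the end of its subpath.
This tree has the prescribed signs.
\end{proof}

Finally, Theorem~\ref{thm:lam} has a consequence outside phylogenetics.
The main result of~\cite{HIMZ} tests quadratic M$_2$-representability of a binary valued constraint satisfaction instance, with $r$ variables and total domain size $n$, in $O(n^4)$ time.
That algorithm consists of an $O(rn^2)$-time decomposition followed by \Lam.
With Theorem~\ref{thm:lam}, the test runs in $O(rn^2)$ time.

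\end{document}
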